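\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\herm}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title{Hall rays for the Weil--Petersson geodesic flow}
\author{Claude}
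\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lagrange spectrum of the Weil--Petersson geodesic flow on the moduli space $\cM_{g,n}$ is the set of lower limits of the systole along infinite geodesic rays. We prove that it contains an interval $[0,\eps_0]$ for every moduli space of positive dimension. This is the analogue of Hall's theorem of 1947 on the classical Lagrange spectrum. The same $\eps_0$ works for all surfaces of positive genus, and in suitable large genera the interval can be taken arbitrarily long. We also show that the least systoles along closed Weil--Petersson geodesics are dense in $[0,\eps_0]$. The main tool is a distortion estimate for families of geodesics in a totally geodesic surface, which stays uniform however close the geodesics come to the points where the metric is incomplete.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hall, every sufficiently large number is the asymptotic height of a geodesic on the modular surface. This surface is a moduli space, so one can ask the same question for the natural metrics on any moduli space of Riemann surfaces. We answer it for the Weil--Petersson metric. The spectra are defined in Section~\ref{sec:defs} and the results are stated in Section~\ref{sec:results}.

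\subsection{The classical spectrum}
The Lagrange value of an irrational number $\alpha$ is $\limsup_{q\to\infty}(q\|q\alpha\|)^{-1}$, where $\|\cdot\|$ is the distance to the nearest integer. The set of these values is the Lagrange spectrum. It begins with a discrete sequence accumulating at $3$, and Hall~\cite{Hall} proved that it contains a half-line, now called a \emph{Hall ray}. We refer to~\cite{CF} for this theory.

A hyperbolic geodesic ending at $\alpha$ describes a path of flat tori of unit area. The Lagrange value of $\alpha$ is $2/s^2$, where $s$ is the lower limit of the systole along the path. Thus Hall's theorem says that every small number is such a lower limit.

\subsection{Earlier work}
Hall rays are known for several geodesic flows. Schmidt and Sheingorn~\cite{SS} found them in the Markoff spectra of cusped hyperbolic surfaces. Artigiani, Marchese and Ulcigrai~\cite{AMU} found them in the Lagrange spectra of these surfaces, also for Lipschitz perturbations of the height function. Parkkonen and Paulin~\cite{PP} treated complete cusped manifolds of curvature at most $-1$ and dimension at least three. Hubert, Marchese and Ulcigrai~\cite{HMU} treated the Teichm\"uller flow on strata of translation surfaces. For a recent result in higher-dimensional Diophantine approximation see~\cite{CWZ}.

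None of this applies to the Weil--Petersson metric. It is incomplete, and its curvature is unbounded below. The curvature is bounded away from zero only on moduli spaces of real dimension two, where the method of~\cite{PP} is not available.

Much is nevertheless known about its geodesic flow. It is transitive, its closed orbits are dense~\cite{PWW,BMM1}, and it is ergodic~\cite{BMW}. Brock, Masur and Minsky~\cite{BMM2} characterized the geodesics that stay in a compact part of moduli space. Modami~\cite{Mod} prescribed itineraries through the thin part, and obtained divergent rays and closed geodesics outside any compact set. Gadre and Matheus~\cite{GM} bounded the excursions of random geodesics. These results control the depth of an excursion coarsely. To our knowledge it was not known, even for $\cM_{1,1}$, whether the asymptotic depths fill an interval.

\subsection{Lagrange spectra of moduli spaces}\label{sec:defs}
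Let $S=S_{g,n}$ be an oriented surface of genus $g$ with $n$ punctures, where $3g-3+n\geq1$. Let $\cT=\cT(S)$ be its Teichm\"uller space with the Weil--Petersson metric, and let $\cM_{g,n}=\cT/\Mod(S)$. For $X\in\cT$, let $\sys(X)$ be the length of a shortest closed geodesic on the hyperbolic surface $X$. Such a geodesic is simple. The \emph{Lagrange value} of a unit speed geodesic ray $c\colon[0,+\infty)\to\cT$ is
\[
 L(c):=\liminf_{t\to+\infty}\sys(c(t)).
\]
The \emph{Weil--Petersson Lagrange spectrum} $\cL_{g,n}$ is the set of all these values. It is bounded, since the systole is. An interval $[0,\eps_0]\subset\cL_{g,n}$ corresponds to a half-line of values of the proper function $1/\sys$, so it is a Hall ray in the usual sense.

\subsection{Hall rays for the Weil--Petersson flow}\label{sec:results}

\begin{thm}[Hall ray]\label{thm:main}
If $3g-3+n\geq1$, there is $\eps_0>0$ such that:
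\begin{enumerate}
\item $[0,\eps_0]\subset\cL_{g,n}$;
\item for every $\eps\in(0,\eps_0]$ there is a complete geodesic in $\cT$ along which the minimum of the systole is exactly $\eps$;
\item every $\eps\in[0,\eps_0]$ is a limit of minima of the systole along closed geodesics of $\cM_{g,n}$.
\end{enumerate}
One can take the same $\eps_0$ for all $(g,n)$ with $g\geq1$.
\end{thm}

Our constant is not explicit, and in genus zero it may depend on $n$. The next result shows that every non-negative number is a Lagrange value in some genus.

\begin{thm}[Long Hall rays]\label{thm:long}
For every $R>0$ there is $h\geq2$ such that $[0,R]\subset\cL_{g,0}$ for all $g\geq2$ with $g\equiv1\pmod{h-1}$.
\end{thm}

The rays that we construct lie in special subsurfaces of $\cT$, but their values are taken all over the phase space.

\begin{cor}\label{cor:dense}
For every $\eps\in(0,\eps_0]$, there is a ray with Lagrange value $\eps$ issuing from any given point of $\cT$. The initial vectors of the rays with Lagrange value $\eps$ are dense in the unit tangent bundle of $\cT$.
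\end{cor}

\subsection{Outline of the argument}
The overall scheme is Hall's, in the form that it takes for cusp excursions in~\cite{AMU}. One first finds a geodesic with a single excursion of the required depth, between two tails that penetrate all cusps boundedly. One then joins longer and longer pieces of it.

We work in a totally geodesic complex curve $Y\subset\cT$. Each thin part of $Y$ is a horn, whose tip is at finite distance. The geodesics tangent to a level curve of the systole in one horn form a one-parameter family. The parameters with a bounded forward tail form a Cantor set, as do those with a bounded backward tail, and we need these two sets to meet.

In constant curvature the thickness of such sets comes from the distortion properties of M\"obius maps. Here we use Jacobi fields instead. The difficulty is that a geodesic may already have passed very close to many tips, where the curvature is huge. We show that the expansion gained in leaving a horn compensates for the variation of the curvature inside it. This gives a distortion bound that does not depend on the past of the geodesic (Lemma~\ref{lem:distortion}). The two sets then meet by a nested interval argument, of the kind familiar from Schmidt's game~\cite{Sch} and Newhouse's gap lemma~\cite{New}.

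\subsection*{Structure of the paper}
Section~\ref{sec:horns} describes the surfaces $Y$. Section~\ref{sec:one} proves the distortion estimate and constructs one excursion of exact depth. Section~\ref{sec:join} joins excursions. Section~\ref{sec:proofs} passes to covering surfaces and proves the results above.

\section{Totally geodesic surfaces with horns}\label{sec:horns}

\subsection{Background on the metric}
We use the following standard facts, for which see~\cite{Wbook}. The Weil--Petersson metric is K\"ahler and has negative sectional curvature. Any two points of $\cT$ are joined by a unique geodesic, and $\cT$ is $\CAT(0)$. The length function $\ell_\alpha$ of a closed curve $\alpha$ is convex along geodesics. The group $\Mod(S)$ acts properly discontinuously by isometries, and cocompactly on $\{\sys\geq\delta\}$ for every $\delta>0$.

Write $\lambda_\alpha=\nabla\ell_\alpha^{1/2}$, and denote the complex structure by $i$. For simple curves $\alpha,\beta$ that are equal or disjoint and have bounded length, Wolpert proved
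\begin{align}
 \langle\lambda_\alpha,\lambda_\beta\rangle&=\frac{\delta_{\alpha\beta}}{2\pi}+O(\ell_\alpha^{3/2}\ell_\beta^{3/2}),\label{eq:W1}\\
 D_V\lambda_\alpha&=3\ell_\alpha^{-1/2}\langle i\lambda_\alpha,V\rangle\, i\lambda_\alpha+O(\ell_\alpha^{3/2}|V|),\label{eq:W2}\\
 \mathrm R(\lambda_\alpha,\lambda_\alpha,V,V)&=\frac{3\,|\herm{\lambda_\alpha}{V}|^2}{\pi\ell_\alpha}+O(\ell_\alpha|V|^2).\label{eq:W3}
\end{align}
See \cite[Theorem 3.4]{Wext} for \eqref{eq:W2} and \cite{Wcurv} for the other two. Here $\herm{\cdot}{\cdot}$ is the Hermitian pairing, with $\herm{\lambda_\alpha}{\lambda_\beta}=\frac12\langle\lambda_\alpha,\lambda_\beta\rangle$. The complexified curvature tensor $\mathrm R$ is normalized so that the holomorphic sectional curvature of $V$ is $-\mathrm R(V,V,V,V)/\herm VV^2$. Moreover, $\mathrm R$ is bounded on the gradients $\lambda_\alpha$ of four equal or disjoint curves of bounded length, no three of which coincide~\cite{Wcurv}.

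By \eqref{eq:W1}, the functions $\min\{\ell_\alpha,1\}^{1/2}$, for $\alpha$ simple, are uniformly Lipschitz, and $\sys^{1/2}$ is Lipschitz. In particular, the distance to the boundary of the completion of $\cT$ is at least a constant times $\sys^{1/2}$. Hence \cite[Proposition 5.1]{BMW} gives constants $C,\beta_1$ with
\begin{equation}\label{eq:BMW}
 \|\nabla\mathrm R\|\leq C\sys^{-\beta_1}\quad\text{on }\cT.
\end{equation}

\subsection{The surfaces}
Until the end of Section~\ref{sec:join}, $(S,H)$ is one of the following pairs, where $H$ is a finite group of symmetries of $S$.
\begin{itemize}
\item $S=S_{1,1}$ and $H$ is trivial.
\item $S=S_{2,0}$ and $H=\ZZ/3$, with quotient a sphere with four cone points of order three.
\item $S=S_{0,n}$ with $n\geq4$, and $H$ is generated by a rotation of order $\lfloor(n-1)/2\rfloor$. The punctures form two free orbits, together with one or both poles.
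\end{itemize}
Let $Y\subset\cT$ be the fixed set of $H$, and let $\Gamma$ be the normalizer of $H$ in $\Mod(S)$. Then $Y$ is a convex complex submanifold, and it is a copy of the Teichm\"uller space of the orbifold $S/H$. It has complex dimension one. We write $K$ for its Gauss curvature and $d$ for its distance.

Let $\cP$ be the set of non-empty $H$-invariant multicurves. \emph{Each $\sigma\in\cP$ is a single $H$-orbit.} This is clear for $S_{1,1}$. In the other cases $S/H$ is a sphere with four marked points, at most one of which is a cone point of order two. So the geodesic representative of $\sigma$ projects to a union of disjoint simple closed geodesics, and there is room for only one. It follows that distinct elements of $\cP$ cross each other. It also follows that on $Y$ the $m_\sigma\leq|H|$ components of $\sigma$ have a common length $\ell_\sigma$. Set
\[
 u_\sigma:=(2\pi m_\sigma\ell_\sigma)^{1/2},\qquad B_\sigma(r):=\{y\in Y: u_\sigma(y)\leq r\}.
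\]
The sets $B_\sigma(r)$ are convex. The function $u_\sigma$ takes all small values, as one sees by pinching the image of $\sigma$ in $S/H$.

Fix $r_*\in(0,1)$ so small that simple geodesics of length at most $r_*^2$ cannot cross. Then the \emph{horns} $B_\sigma(r_*)$ are pairwise disjoint. Define the $\Gamma$-invariant function
\[
 u:=\min\Bigl\{r_*,\ \inf_{\sigma\in\cP}u_\sigma\Bigr\}.
\]
For $r\leq r_*$, $y\in Y$ and a simple curve $\alpha$, we have
\begin{equation}\label{eq:short}
 \ell_\alpha(y)<\frac{r^2}{2\pi|H|}\quad\Longrightarrow\quad \sigma:=H\alpha\in\cP\ \text{ and }\ u_\sigma(y)<r.
\end{equation}

\begin{lemma}\label{lem:horn}
If $r_*$ is small enough, the following hold.
\begin{enumerate}
\item The function $u$ is $\frac32$-Lipschitz. For each $r>0$ the group $\Gamma$ acts cocompactly on $\{u\geq r\}$, which is therefore complete.
\item For $r\leq r_*$, the diameter of $B_\sigma(r)$ is at most $3r$.
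\item On $\{u<r_*\}$ we have $K\leq-5/u^2$, and the level curves of $u$ are smooth, with geodesic curvature between $2/u$ and $4/u$.
\item There are $a>0$, $\beta\geq3$ and $C$ such that, on all of $Y$,
\[
 K\leq-a^2,\qquad |K+6/u^2|\leq C,\qquad|\nabla K|\leq Cu^{-\beta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We start with cocompactness. Let $y_j\in\{u\geq r\}$. By \eqref{eq:short} there are $g_j\in\Mod(S)$ such that the points $g_jy_j$ lie in a compact set. By proper discontinuity, the groups $g_jHg_j^{-1}$ are all equal along a subsequence. Along it $g_1^{-1}g_j\in\Gamma$, and the points $g_1^{-1}g_jy_j$ lie in a compact set.

Now work in $B_\sigma(r_*)$, and write $m=m_\sigma$, $\ell=\ell_\sigma$. There $u$ is the restriction of the $H$-invariant function $(2\pi/m)^{1/2}\sum_{\alpha\in\sigma}\ell_\alpha^{1/2}$, whose gradient is tangent to $Y$. So $\nabla u=(2\pi/m)^{1/2}\Lambda$, where $\Lambda=\sum_{\alpha\in\sigma}\lambda_\alpha$. For $V$ tangent to $Y$, the number $\langle i\lambda_\alpha,V\rangle$ does not depend on $\alpha\in\sigma$. Thus \eqref{eq:W1} and \eqref{eq:W2} give
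\[
 |\nabla u|^2=1+O(u^6),\qquad \Hess u(V,V)=\frac3u\langle i\nabla u,V\rangle^2+O(u^3|V|^2).
\]
This proves the Lipschitz bound and the claim about level curves. It also shows that $(u^2)''\geq1$ along unit speed geodesics in the horn. A segment of length $l$ in $B_\sigma(r)$ therefore satisfies $l^2/4\leq2r^2$, which gives (2).

Since $Y$ is totally geodesic, $K$ is the holomorphic sectional curvature of $\Lambda$. Expand $\mathrm R(\Lambda,\Lambda,\Lambda,\Lambda)$. By \eqref{eq:W3}, each of the $m$ diagonal terms equals $3/(16\pi^3\ell)+O(1)$. Terms with exactly three equal entries are $O(1)$, by \eqref{eq:W1} and the polarization of \eqref{eq:W3}. The remaining terms are also $O(1)$. As $\herm\Lambda\Lambda=m/(4\pi)+O(\ell^3)$, we obtain
\[
 K=-\frac{3}{\pi m\ell}+O(1)=-\frac6{u^2}+O(1).
\]
This completes (3). The first two bounds in (4) follow by cocompactness and the negativity of $K$. The third follows from \eqref{eq:BMW} and \eqref{eq:short}.
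\end{proof}

From now on $r_*$ is fixed, $r_1:=r_*/2$, and $C$ denotes constants that depend only on $(S,H)$ and $r_*$. By (1), distinct sets $B_\sigma(r_1)$ are at distance at least $r_1$.

\begin{rem}\label{rem:completion}
The space $Y$ is $\CAT(0)$ and has curvature at most $-a^2$. So $Y$ and its completion $\overline Y$ are $\CAT(-a^2)$ \cite[II.4.9 and II.3.11]{BH}. By Lemma~\ref{lem:horn}, $\overline Y\setminus Y$ consists of one \emph{tip} for each horn, and the tips are uniformly separated. Since $Y$ is convex, no tip is an interior point of a geodesic of $\overline Y$. Hence complete geodesics of $\overline Y$, and infinite rays that start in $Y$, lie in $Y$.

We will also use that, in a complete $\CAT(-a^2)$ space, two distinct points of the space or of its boundary at infinity are joined by a unique geodesic, which depends continuously on them \cite[Proposition 4.4.4]{DSU}.
\end{rem}

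\section{One excursion of prescribed depth}\label{sec:one}

\subsection{Growth of Jacobi fields}

\begin{lemma}\label{lem:growth}
Let $c\colon[t,T]\to Y$ be a unit speed geodesic, and put $u_t=u(c(t))$. Let $J$ solve $J''=-KJ$ along $c$, with $J(t)>0$ and $J'(t)\geq0$. Then
\begin{equation}\label{eq:int}
 \int_t^T\frac{J(t)}{J(\tau)}\,d\tau\leq Cu_t.
\end{equation}
If moreover $u(c(T))\geq r_1/2$, then
\begin{equation}\label{eq:exp}
 J(t)\leq Cu_t^2\,e^{-a(T-t)}J(T).
\end{equation}
\end{lemma}

\begin{proof}
We claim that, for $0\leq\tau\leq T-t$,
\begin{equation}\label{eq:growth}
 J(t+\tau)\geq C^{-1}\min\{1+\tau/u_t,\ 1/u_t\}^2\,e^{a\tau}J(t).
\end{equation}
The function $J$ is non-decreasing and $J''\geq a^2J$. So over any interval of length $\tau$ it grows by a factor at least $\cosh a\tau$. This proves the claim when $u_t\geq r_1$.

Suppose $u_t<r_1$. For $\tau\leq r_*/3$ we have $u(c(t+\tau))\leq u_t+\frac32\tau<r_*$, hence $-K\geq2/(u_t+\tau)^2$. The solution of $y''=2y/(u_t+\tau)^2$ with $y(0)=1$ and $y'(0)=0$ is $(x^2+2/x)/3$, where $x=1+\tau/u_t$. By comparison, $J(t+\tau)\geq x^2J(t)/3$ for $\tau\leq r_*/3$. Using the exponential growth after time $r_*/3$, we get \eqref{eq:growth}.

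Integrating the reciprocal of \eqref{eq:growth} gives \eqref{eq:int}. If $u(c(T))\geq r_1/2$, then $u_t+(T-t)\geq r_1/3$ by the Lipschitz bound, and \eqref{eq:exp} follows.
\end{proof}

\subsection{Distortion of the tangent family}
Fix $\sigma_0\in\cP$ and $0<r\leq r_1/10$. No constant below depends on $r$. Let $p\colon\RR\to Y$ parametrize a component of $\{u_{\sigma_0}=r\}$ by arc length. Let $c_s$ be the maximal geodesic with $\dot c_s(0)=\dot p(s)$. By convexity, $u_{\sigma_0}\geq r$ along $c_s$. For $t\geq s$ put
\[
 \varphi(s,t):=c_s(t-s),
\]
wherever this is defined. The curves $t=\mathrm{const}$ are the involutes of $p$. We call them \emph{fronts}.

Along $c_s$, the field $\partial_s\varphi$ is a Jacobi field. It vanishes at $t=s$, where its derivative is the curvature vector of $p$. So it is normal to $c_s$, and its norm $J(s,t)$ satisfies
\[
 J_{tt}=-KJ,\qquad J(s,s)=0,\qquad 2/r\leq J_t(s,s)\leq4/r.
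\]
For $t>s$ the pulled back metric is $dt^2+J^2ds^2$. The geodesic curvature of the fronts is $U:=J_t/J>0$, and $U_t=-U^2-K$.

\begin{lemma}[Uniform distortion]\label{lem:distortion}
There are $M\geq1$ and $\eta>0$ with the following property. Suppose that $\varphi(s_0,T)$ is defined and $u(\varphi(s_0,T))\geq r_1$, and let $\rho=1/J(s_0,T)$. Then $\rho\leq Cr^2$. Moreover, whenever $|s-s_0|\leq\eta\rho$, the point $\varphi(s,T)$ is defined and
\[
 M^{-1}\leq\frac{J(s,T)}{J(s_0,T)}\leq M.
\]
\end{lemma}

\begin{proof}
Write $u_t=u(\varphi(s_0,t))$, $J_0=J(s_0,\cdot)$ and $U_0=U(s_0,\cdot)$.

\smallskip
\emph{Step one: the initial time.}
Put $t_0=s_0+r/4$. The Lipschitz bound gives $t_0<T$. If $|s-s_0|\leq r/8$, then $r/8\leq t_0-s\leq3r/8$. On $[s,t_0]$ the geodesic $\varphi(s,\cdot)$ therefore stays in $\{r/3\leq u\leq2r\}$, where $|K|\leq C/r^2$. Hence
\begin{equation}\label{eq:initial}
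 1/4\leq J(s,t_0)\leq C,\qquad 0<U(s,t_0)\leq C/r.
\end{equation}
Now \eqref{eq:exp} at $t=t_0$ gives $\rho\leq Cr^2$. We take $\eta$ so small that $\eta\rho\leq r/8$.

\smallskip
\emph{Step two: the variation of the curvature.}
The constant $M$ will be chosen at the end. Call $b\in[0,\eta\rho]$ \emph{admissible} if, for all $|s-s_0|\leq b$, the geodesic $\varphi(s,\cdot)$ is defined up to time $T$ and $J(s,\cdot)\leq MJ_0$ on $[t_0,T]$. Suppose $b$ is admissible, and let $|s-s_0|\leq b$ and $t\in[t_0,T]$. Put $\delta=\delta(t):=e^{-a(T-t)}$. By \eqref{eq:exp}, the arc of the front from $\varphi(s_0,t)$ to $\varphi(s,t)$ has length at most
\[
 M\eta\,\frac{J_0(t)}{J_0(T)}\leq CM\eta\,\delta u_t^2\leq\frac{\delta u_t^2}{10},
\]
provided that $M\eta$ is small. In particular $u_t/2\leq u\leq2u_t$ on this arc.

Let $\Delta(t)=K(\varphi(s,t))-K(\varphi(s_0,t))$. The bound on $\nabla K$ gives $|\Delta|\leq C\delta u_t^{2-\beta}$. The bound on $K+6/u^2$ gives $|\Delta|\leq C(1+\delta/u_t)$. Use the first when $u_t\geq\delta^{1/\beta}$ and the second otherwise. In both cases
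\begin{equation}\label{eq:DeltaK}
 u_t\,|\Delta(t)|\leq C\delta(t)^{1/\beta}.
\end{equation}

\smallskip
\emph{Step three: the Riccati equation.}
The difference $W=U(s,\cdot)-U_0$ satisfies $W'=-(U(s,\cdot)+U_0)W-\Delta$. Since $U(s,\cdot)>0$ and $U_0=(\log J_0)'$, we have
\[
 |W(\tau)|\leq|W(t_0)|\frac{J_0(t_0)}{J_0(\tau)}+\int_{t_0}^\tau|\Delta(t)|\frac{J_0(t)}{J_0(\tau)}\,dt.
\]
Integrate in $\tau$, and apply \eqref{eq:int}, \eqref{eq:initial} and \eqref{eq:DeltaK}. This gives
\[
 \int_{t_0}^T|W|\leq C+C\int_{t_0}^Te^{-a(T-t)/\beta}\,dt\leq C.
\]
As $W$ is the derivative of $\log(J(s,\cdot)/J_0)$, it follows from \eqref{eq:initial} that
\[
 \bigl|\log(J(s,t)/J_0(t))\bigr|\leq C_1\qquad\text{for } t_0\leq t\leq T,
\]
where $C_1$ does not depend on $M$ or $\eta$.

Take $M=e^{C_1+1}$, and then $\eta$ as small as required above. The set of admissible $b$ contains $0$. It is open in $[0,\eta\rho]$, because we have improved the bound $M$. It is closed, because the geodesics involved stay in the complete set $\{u\geq\frac12\min_t u_t\}$. So $b=\eta\rho$ is admissible, and the lemma follows.
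\end{proof}

The lemma remains true if $\eta$ is decreased. We assume that $M\eta\leq r_1/10$, and we will decrease $\eta$ once more in the next proof.

\subsection{The parameters to be avoided}
Let $0<r_2\leq r_1/10$ be a constant, to be chosen.

\begin{defi}
A pair $(s,T)$ is a \emph{deep entry} if there are $\sigma\neq\sigma_0$ and $t_1>T$ with $u_\sigma(\varphi(s,T))=r_1$ and $\varphi(s,t_1)\in B_\sigma(r_2)$. Its \emph{parameter} is $s$ and its \emph{scale} is $1/J(s,T)$.
\end{defi}

If $s$ is not the parameter of a deep entry, then the forward half of $c_s$ misses $B_\sigma(r_2)$ for every $\sigma\neq\sigma_0$. The next lemma says that, at any one scale, the deep entries come in small and well separated clusters.

\begin{lemma}\label{lem:cluster}
One can choose $\eta$ and then $r_2$ so that the following holds for all $r\leq r_2$ and $\rho>0$. If $(s,T)$ and $(s',T')$ are deep entries with scales in $[\rho,8\rho)$, and $|s-s'|\leq\eta\rho$, then $|s-s'|\leq\eta\rho/8$.
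\end{lemma}

\begin{proof}
Let $\sigma,t_1$ and $\sigma',t_1'$ be as in the definition, and assume $T\leq T'$. Apply Lemma~\ref{lem:distortion} at $(s',T')$. The front at time $T'$ contains an arc $F$ from $\varphi(s',T')$ to $\varphi(s,T')$, whose length $x$ satisfies
\begin{equation}\label{eq:x}
 \frac{|s-s'|}{8M\rho}\leq x\leq M\eta\leq\frac{r_1}{10}.
\end{equation}
In particular $u\geq r_1/2$ on $F$.

We first show that $\sigma=\sigma'$. If $t_1\leq T'$, then \eqref{eq:exp} gives
\[
 \frac1{8\rho}\leq J(s,T)\leq J(s,t_1)\leq Cr_2^2J(s,T')\leq\frac{CMr_2^2}{\rho},
\]
which is false for small $r_2$. So $T\leq T'<t_1$, and $\varphi(s,T')\in B_\sigma(r_1)$ by convexity. This point is within $r_1/10$ of $B_{\sigma'}(r_1)$. Hence $\sigma=\sigma'$.

Let $A$ be the segment $\varphi(s',[s',t_1'])$. Both $A$ and $\varphi(s,[s,t_1])$ start in $B_{\sigma_0}(r_2)$ and end in $B_\sigma(r_2)$. These sets have diameter at most $3r_2$. Since the distance to $A$ is convex,
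\begin{equation}\label{eq:near}
 d(\varphi(s,T'),A)\leq3r_2.
\end{equation}

We now bound the same distance from below. During the time $r_1/10$ before reaching $F$, each geodesic of the family that meets $F$ lies in $\{u\geq r_1/4\}$. There $-K\leq C$, so $U_t\leq C-U^2$. It follows that $U\leq C$ on $F$. Thus $F$ has bounded curvature, lies in a region of bounded geometry, and leaves $A$ orthogonally. Its endpoint is therefore within $Cx^2$ of the point at distance $x$ along the geodesic with the same initial vector as $F$. In a $\CAT(0)$ space that point is at distance exactly $x$ from $A$. Hence $d(\varphi(s,T'),A)\geq x-Cx^2\geq x/2$, if $M\eta$ is small enough.

With \eqref{eq:x} and \eqref{eq:near}, this gives $|s-s'|\leq48Mr_2\rho$. It remains to take $r_2\leq\eta/(384M)$.
\end{proof}

We fix $\eta$ and $r_2$ as in the lemma.

\begin{prop}\label{prop:one}
For every $r\in(0,r_2]$ there is a complete geodesic $\gamma\colon\RR\to Y$ that misses $B_\sigma(r_2)$ for all $\sigma\neq\sigma_0$ and satisfies
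\[
 \min_{t\in\RR} u_{\sigma_0}(\gamma(t))=u_{\sigma_0}(\gamma(0))=r.
\]
Moreover $u(\gamma(t))\geq r_2$ for $|t|>3r_2$.
\end{prop}

\begin{proof}
The discussion above applies also to the curve $s\mapsto p(-s)$, and then it describes the backward halves of the geodesics $c_s$. So we have forward and backward deep entries, and each kind satisfies Lemma~\ref{lem:cluster} in the parameter $s$.

By Lemma~\ref{lem:distortion}, all scales are smaller than $l_0/\eta$ for some $l_0$. Put $l_k=8^{-k}l_0$. Say that an entry of scale $\rho$ has \emph{class} $k\geq1$ if $l_k\leq\eta\rho<8l_k$. Every deep entry has a class.

Let $I_1$ be any closed interval of length $l_1$, and suppose that a closed interval $I_k$ of length $l_k$ has been chosen. Cut it into eight equal closed intervals. By Lemma~\ref{lem:cluster}, the parameters in $I_k$ of the forward entries of class $k$ form a set of diameter at most $l_k/8$. This set meets at most three of the eight intervals. The same holds for the backward entries. Let $I_{k+1}$ be one of the remaining intervals.

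The point $s\in\bigcap_kI_k$ is not the parameter of any deep entry. So $\gamma=c_s$ misses $B_\sigma(r_2)$ for all $\sigma\neq\sigma_0$. It stays in $\{u\geq r\}$, hence it is complete. The last claim holds because $\gamma$ is minimizing and $B_{\sigma_0}(r_2)$ has diameter at most $3r_2$.
\end{proof}

\section{Joining excursions}\label{sec:join}
The tips are at finite distance. So a geodesic that follows a thick path within a bounded distance need not be thick, and we must join excursions with small errors.

\subsection{Connecting geodesics}
For a unit vector $v$, let $c_v$ be the geodesic with initial vector $v$. Let $\Omega$ be the set of unit vectors $v$ tangent to $Y$ for which $c_v$ is complete and lies in $\{u\geq r_2\}$. The geodesic flow acts on the compact space $\Omega/\Gamma$.

\begin{lemma}\label{lem:connect}
There is $r_3\in(0,r_2]$ with the following property. For all $v,w\in\Omega$ there are $g\in\Gamma$ and a complete geodesic in $\{u\geq r_3\}$ that is backward asymptotic to $c_v$ and forward asymptotic to $c_{gw}$.
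\end{lemma}

\begin{proof}
The product of the Dehn twists about the components of $\sigma_0$ belongs to $\Gamma$, has infinite order and fixes a tip. If it fixed a point at infinity, it would fix the ray from the tip to that point, contrary to proper discontinuity. So for given $v,w$ we can choose $g\in\Gamma$ with $c_{gw}(+\infty)\neq c_v(-\infty)$.

Let $c$ be the geodesic from $c_v(-\infty)$ to $c_{gw}(+\infty)$. By Remark~\ref{rem:completion} it lies in $Y$. In a $\CAT(-a^2)$ space asymptotic rays approach each other. So for some $T$, both $d(c(-T),c_v)$ and $d(c(T),c_{gw})$ are less than $r_2/3$.

Let $(v',w')\in\Omega^2$ be close to $(v,w)$, and let $c'$ be the corresponding geodesic for the same $g$. We can parametrize $c'$ so that it is close to $c$ on $[-T,T]$, and then the same two inequalities hold for $c',v',w'$. The function $d(c'(t),c_{v'})$ is convex and bounded as $t\to-\infty$, so it is less than $r_2/3$ for all $t\leq-T$. The same argument applies for $t\geq T$. Hence $u\geq r_2/2$ on both tails of $c'$.

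Thus $u$ has a positive lower bound on $c'$ that is locally uniform in $(v',w')$. We conclude by compactness of $(\Omega/\Gamma)^2$.
\end{proof}

\subsection{Straightening broken geodesics}
We need the following quantitative form of a standard fact. The \emph{exterior angle} at a vertex is $\pi$ minus the angle.

\begin{lemma}\label{lem:straight}
There is $D\geq1$ with the following property. Let $(x_k)$ be a one-sided or two-sided sequence in $Y$ with $d(x_k,x_{k+1})\geq D$. Suppose that the broken geodesic through these points has exterior angles $\theta_k\leq1/2$, and put $\Theta_k=\sum_j2^{-|j-k|}\theta_j$. Then there is a ray starting at the first point, or a complete geodesic in the two-sided case, that is a union of consecutive segments $[y_k,y_{k+1}]$ with $d(x_k,y_k)\leq C\Theta_k$.
\end{lemma}

\begin{proof}
Consider a triangle $xyz$ with exterior angle $\theta\leq\pi/2$ at $y$. Comparison with the plane of curvature $-a^2$ gives
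\[
 d(y,[x,z])\leq C\theta,\qquad \tan\tfrac12\angle_x(y,z)\leq e^{-a\,d(x,y)}\tan\tfrac12\theta.
\]
So $\angle_x(y,z)\leq\theta/2$ if $d(x,y)\geq D$ and $D$ is large.

Fix $j$, and let $\psi_k=\angle_{x_k}(x_{k+1},x_j)$ for $k<j$. Then $\psi_{j-1}=0$ and, by downward induction, $\psi_k\leq(\theta_{k+1}+\psi_{k+1})/2$. Hence $\psi_k\leq\sum_{l>k}2^{k-l}\theta_l\leq1/2$. The same estimate holds in the backward direction. So for $l<k<j$, the exterior angle of $x_lx_kx_j$ at $x_k$ is at most $\Theta_k\leq3/2$. Therefore $d(x_k,[x_l,x_j])\leq C\Theta_k$.

If $D$ is large, it follows that $d(x_l,x_j)$ grows linearly in $j-l$, and that each end of the sequence converges to a point at infinity. In the two-sided case these points are distinct. By Remark~\ref{rem:completion}, the segments $[x_l,x_j]$ converge to a geodesic in $Y$. Let $y_k$ be its nearest point to $x_k$. These points occur in order, again because $D$ is large.
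\end{proof}

By convexity, $[y_k,y_{k+1}]$ and $[x_k,x_{k+1}]$ are at Hausdorff distance at most $C\max\{\Theta_k,\Theta_{k+1}\}$. If $\theta_k\to0$, then $\Theta_k\to0$.

\subsection{Hall's argument in $Y$}
Set
\[
 \eps_0=\eps_0(S,H):=\frac{r_3^2}{4\pi|H|}.
\]

\begin{prop}\label{prop:Y}
The three conclusions of Theorem~\ref{thm:main} hold for $S$ and this $\eps_0$, with geodesics contained in $Y$. Moreover, for $\eps\in[0,\eps_0]$, the ray $c$ with $L(c)=\eps$ can be chosen so that:
\begin{enumerate}
\item[(a)] for large $t$, every simple curve shorter than $\eps_0$ on $c(t)$ is a component of a $\Gamma$-translate of $\sigma_0$;
\item[(b)] there are $t_k\to\infty$ and $\Gamma$-translates $\sigma_k$ of $\sigma_0$ with $\ell_{\sigma_k}(c(t_k))\to\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step one: a single excursion.}
For $\eps\in(0,\eps_0]$, let $\gamma_\eps$ be given by Proposition~\ref{prop:one} with $r=(2\pi m_{\sigma_0}\eps)^{1/2}\leq r_3$. The minimum of $\ell_{\sigma_0}$ along $\gamma_\eps$ is $\eps$. By \eqref{eq:short}, every simple curve outside $\sigma_0$ has length at least $2\eps_0$ along $\gamma_\eps$. This proves conclusion (2). Also by \eqref{eq:short}, $\sys\geq2\eps_0$ along the geodesics of Lemma~\ref{lem:connect}.

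\smallskip
\emph{Step two: a chain of geodesics.}
Let $\eps\in[0,\eps_0]$. Choose $\eps_k\in(0,\eps_0]$ tending to $\eps$, and write $\gamma_k=\gamma_{\eps_k}$. Modulo $\Gamma$, the forward and backward limit sets of $\dot\gamma_k$ are non-empty compact invariant subsets of $\Omega/\Gamma$. Choose $v_k$ in a minimal subset of the forward limit set of $\dot\gamma_k$. Choose $w_k$ in a minimal subset of the backward limit set of $\dot\gamma_{k+1}$. Let $\xi_k$ be the geodesic given by Lemma~\ref{lem:connect} for $(v_k,w_k)$. By minimality, $v_k$ is a backward limit point of $\dot\xi_k$ modulo $\Gamma$, and $w_k$ is a forward limit point.

We can therefore cut segments out of $\gamma_1,\xi_1,\gamma_2,\xi_2,\dots$, each containing the time interval $[-D,D]$, and move them by elements of $\Gamma$, so that the final vector of the $j$th segment is within $\delta_j$ of the initial vector of the next. Here $\delta_j>0$ is any prescribed sequence. We take it small and tending to zero.

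\smallskip
\emph{Step three: the ray.}
Let $x_j$ be the initial point of the $j$th segment. By convexity, $[x_j,x_{j+1}]$ stays within $\delta_j$ of that segment. All junctions lie in $\{u\geq r_3\}$, which has bounded geometry. So the exterior angles of the broken geodesic through the $x_j$ are at most $1/2$ and tend to zero. Lemma~\ref{lem:straight} gives a ray $c$, divided into consecutive pieces, whose $j$th piece is at Hausdorff distance $o(1)$ from the $j$th segment. By Step one and the Lipschitz bounds on the length functions, $L(c)=\eps$ and (a), (b) hold.

\smallskip
\emph{Step four: closed geodesics.}
Let $\eps>0$. Choose $\xi$ as in Step two, leading from the forward limit set of $\gamma_\eps$ to its backward limit set. Take one segment of $\gamma_\eps$ and one of $\xi$, with both junction errors at most $\delta$, and repeat them periodically. This gives a two-sided sequence with $x_{j+2}=gx_j$ for some $g\in\Gamma$. The geodesic given by Lemma~\ref{lem:straight} has the same ends as the sequence, so it is an axis of $g$. The minimum of the systole along it tends to $\eps$ as $\delta\to0$. This proves conclusion (3) for $\eps>0$, and hence also for $\eps=0$.
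\end{proof}

\section{Coverings and proofs of the main results}\label{sec:proofs}

\subsection{Lifting geodesics}
Let $f\colon S'\to S$ be an unbranched cover of finite degree $N$, and let $f^*\colon\cT(S)\to\cT(S')$ be the pull-back map. It is well known that $f^*$ multiplies distances by $\sqrt N$, and we recall why. Pulling back harmonic Beltrami differentials shows that it multiplies the lengths of paths by $\sqrt N$. If $f$ is regular, the image of $f^*$ is the fixed set of the deck group, which is convex, and the claim follows. In general, choose $f'$ so that $f\circ f'$ is regular. After rescaling, $f^*$ and $f'^*$ do not increase distances and their composition preserves them. So $f^*$ preserves them too.

Thus $f^*$ takes geodesics to geodesics. It takes axes to axes, since every mapping class has a power that lifts to $S'$. Moreover
\begin{equation}\label{eq:syscover}
 \sys(f^*X)\geq\sys(X),
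\end{equation}
with equality if a shortest closed geodesic of $X$ has a closed lift of degree one.

\begin{lemma}\label{lem:covers}
Suppose that either $S=S_{1,1}$ and $g,n\geq1$, or $S=S_{h,0}$, $n=0$, $g,h\geq2$ and $h-1$ divides $g-1$. Then every essential non-peripheral simple closed curve $\alpha$ on $S$ has a closed lift of degree one in some cover $S_{g,n}\to S$. Consequently the Lagrange spectrum of $S$ is contained in $\cL_{g,n}$.
\end{lemma}

\begin{proof}
If $S$ is closed, take the cyclic cover given by a surjection from $\pi_1(S)$ to $\ZZ/\frac{g-1}{h-1}$ that kills $\alpha$.

If $S=S_{1,1}$, complete $\alpha$ to a basis $\alpha,\alpha'$ of $\pi_1(S)$, so that the puncture is represented by the commutator. Let $N=2g-2+n$, and consider the cycles $b=(1\,2\cdots N)$ and $z=(1\,2\cdots2g-1)$. Since $2g-1$ is odd, $zb$ is an $N$-cycle. So there is a permutation $e$ with $e(1)=1$ and $ebe^{-1}=zb$. The assignment $\alpha\mapsto e$, $\alpha'\mapsto b$ defines a connected cover of degree $N$ in which $\alpha$ has a lift of degree one. The commutator $ebe^{-1}b^{-1}=z$ has $n$ cycles, so the cover has $n$ punctures. Its Euler characteristic is $-N$, so its genus is $g$.

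Now let $c$ be a ray in $\cT(S)$. Choose $t_k\to\infty$ with $\sys(c(t_k))\to L(c)$, and a shortest curve $\alpha_k$ on $c(t_k)$. There are only finitely many covers of $S$ of a given degree. So in one cover $f\colon S_{g,n}\to S$, infinitely many of the $\alpha_k$ have lifts of degree one. By \eqref{eq:syscover}, $L(f^*c)=L(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In genus zero the theorem is contained in Proposition~\ref{prop:Y}. For $g\geq1$, let $\eps_0$ be the smaller of the constants that the proposition gives for $S_{1,1}$ and $S_{2,0}$. Lemma~\ref{lem:covers} applies with one of these two surfaces as base, and gives (1). For (2) and (3), lift the geodesic to a cover in which a curve realizing the minimum has a lift of degree one. By \eqref{eq:syscover}, the minimum is unchanged.
\end{proof}

\subsection{Long intervals}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
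Let $S=S_{2,0}$ and $\Pi=\pi_1(S)$, and let $\sigma_0$ and $\eps_0$ be as in Proposition~\ref{prop:Y}. Consider the non-trivial conjugacy classes in $\Pi$ that are not powers of simple curves and have length at most $R$ at some point of $\cT(S)$. A primitive non-simple closed geodesic has length greater than $1$ \cite[Theorem 4.2.1]{Bus}. Its self-intersection number is bounded in terms of its length, uniformly over all hyperbolic surfaces~\cite{Bas}. Hence these classes form finitely many $\Mod(S)$-orbits.

The simple curves form two orbits, and $\Pi$ is residually finite. So there is a characteristic subgroup $\Pi'$ of finite index that contains none of the above classes, and no power $\alpha^j$ with $\alpha$ simple and $1\leq j\leq R/\eps_0$. Let $f\colon S_{h,0}\to S$ be the corresponding cover. The order $k(\alpha)$ of a simple curve in $\Pi/\Pi'$ depends only on its topological type, and $k(\alpha)\eps_0>R$. For every $X\in\cT(S)$ we have
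\begin{equation}\label{eq:long}
 \min\{\sys(f^*X),R\}=\min\Bigl\{R,\ \min_{\alpha\text{ simple}}k(\alpha)\ell_\alpha(X)\Bigr\}.
\end{equation}

Let $k_0$ be the common order of the components of $\sigma_0$. Given $x\in[0,R]$, take the ray $c$ of Proposition~\ref{prop:Y} with $\eps=x/k_0$. By (b), $L(f^*c)\leq k_0\eps=x$. For large $t$, a simple curve $\alpha$ with $k(\alpha)\neq k_0$ satisfies $k(\alpha)\ell_\alpha(c(t))>R$, by (a). A simple curve with $k(\alpha)=k_0$ satisfies $k(\alpha)\ell_\alpha(c(t))\geq k_0\sys(c(t))$. So \eqref{eq:long} gives $L(f^*c)\geq x$.

Thus $[0,R]\subset\cL_{h,0}$, and Lemma~\ref{lem:covers} gives the remaining genera.
\end{proof}

\subsection{Density of the level sets}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
We use the following results of Brock, Masur and Minsky \cite[Theorems 1.2, 1.3, 1.6 and Section 4]{BMM1}. A ray is \emph{recurrent} if it returns to a compact subset of moduli space at arbitrarily large times. From each point of $\cT$ there is a ray asymptotic to a given infinite ray. If the given ray is recurrent, the two are strongly asymptotic, that is, their distance tends to zero after a time shift. Two non-asymptotic recurrent rays are strongly asymptotic to the two ends of a complete geodesic. Finally, closed geodesics are dense in the unit tangent bundle of $\cM_{g,n}$.

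Let $c$ be a ray with $L(c)=\eps>0$. It is recurrent. Strongly asymptotic rays have the same Lagrange value, because $\sys^{1/2}$ is Lipschitz. This gives the first claim.

For the second, let $A$ be a lift of a closed geodesic. If the backward half of $A$ is asymptotic to $c$, then the minimum of the systole along $A$ is $\eps$, and the tangent vectors of $A$ have Lagrange value $\eps$. Otherwise there is a complete geodesic that is strongly asymptotic to $A$ in the past and to $c$ in the future. All its tangent vectors have Lagrange value $\eps$. Modulo $\Mod(S)$, they accumulate on every tangent vector of $A$. The claim follows from the density of closed geodesics.
\end{proof}

\end{document}
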